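\documentclass[preprint,11pt]{elsarticle}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\transpose}{\mathsf{T}}

\begin{document}

\begin{frontmatter}
\title{A short proof that Hadamard products preserve log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\W(p)$ for the numerator of the series $\sum_{n\ge0}p(n)x^n$, where $p$ is a nonzero real polynomial.
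Settling a question of Br\"and\'en, Ferroni, and Jochemko, Liu and Mao recently showed that $\W(pq)$ has nonnegative log-concave coefficients without internal zeros whenever $\W(p)$ and $\W(q)$ do.
We give a short, self-contained proof that uses only finite sums.
The Bernstein approximation argument at the center of their proof is replaced by Pascal's rule, three instances of Chebyshev's sum inequality, and the completion of a square.
\end{abstract}
\end{frontmatter}

\section{Introduction}
To a nonzero polynomial $p\in\R[t]$ of degree $d$ one attaches the polynomial $\W(p)$, of degree at most $d$, determined by
\begin{equation*}
\sum_{n\geq 0} p(n)x^n=\frac{\W(p)(x)}{(1-x)^{d+1}}.
\end{equation*}
The coefficientwise, or Hadamard, product of the series of $p$ and $q$ has numerator $\W(pq)$.
This operation describes the $h^*$-polynomial of a Cartesian product of lattice polytopes~\cite{FH24} and the Hilbert series of a Segre product~\cite{FK14}.
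We are concerned with its effect on the following property.

\begin{definition}
A nonnegative sequence $w=(w_j)_{j\in\Z}$ is \emph{LC-NIZ} (log-concave with no internal zeros) if $w_j^2\ge w_{j-1}w_{j+1}$ for all $j$ and $\supp(w)=\{j:w_j>0\}$ is an interval of integers, possibly empty or infinite.
Finite sequences are extended by zeros, and polynomials are identified with their coefficient sequences.
\end{definition}

By a theorem of Wagner~\cite{Wag92}, the property of having only nonpositive real zeros passes from $\W(p)$ and $\W(q)$ to $\W(pq)$.
Br\"and\'en, Ferroni, and Jochemko~\cite{BFJ24} used Lorentzian polynomials to obtain the analogue for ultra-log-concavity, and left the LC-NIZ case open~\cite[Question~6.1]{BFJ24}.
Liu and Mao resolved it.

\begin{theorem}[{\cite[Theorem~1.1]{LM26}}]\label{thm:main}
Let $p,q\in\R[t]$ be nonzero polynomials whose numerators $\W(p)$ and $\W(q)$ are LC-NIZ. Then $\W(pq)$ is LC-NIZ.
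\end{theorem}

Their proof, the only earlier one known to us, has two parts.
The shorter part reduces the theorem to the statement that a certain matrix $K$ of products of binomial coefficients maps LC-NIZ vectors to LC-NIZ vectors.
The longer part~\cite[Section~3]{LM26} proves that statement by approximation.
It shows that degree elevation of Bernstein polynomials and its adjoint preserve log-concavity, computes their iterates, passes to a limit by uniform estimates and Riemann sums, and identifies the limit with $K$ through the beta integral.

Our contribution is a direct proof of the statement about $K$ that needs none of these steps.
By Pascal's rule, three consecutive entries of $Kw$ are the three second differences of one triangular array of six numbers.
Chebyshev's inequality gives three relations among these numbers, and completing a square yields log-concavity.
The reduction to $K$ remains that of Liu and Mao. We derive it in condensed form from the same inequality of Chebyshev, and no result of~\cite{LM26} is assumed.

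Section~\ref{sec:prelim} contains the coefficient formula and Chebyshev's inequality, both known and both given with proofs.
The new argument is in Section~\ref{sec:kernel}.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, and Section~\ref{sec:app} recalls its consequence for lattice polytopes.

\section{Preliminaries}\label{sec:prelim}
Fix integers $d,e\ge0$, put $N=d+e$, and let $K$ be the matrix with positive entries
\begin{equation*}
K_{i,j}=\binom{i+j}{i}\binom{N-i-j}{e-i},\qquad 0\le i\le e,\quad 0\le j\le d.
\end{equation*}
Interchanging $d$ and $e$ transposes $K$, and reversing the order of its columns gives the matrix $H^{d,e}$ of~\cite{LM26}.
The next formula is~\cite[Eq.~(9)]{FK14}. The binomial identity behind it is attributed to Nanjundiah; see~\cite[Section~2]{BFJ24}.

\begin{lemma}\label{lem:coeff}
Let $\deg p=d$ and $\deg q=e$, and let $a$, $b$, $c$ be the coefficient sequences of $\W(p)$, $\W(q)$, $\W(pq)$. Then
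\begin{equation*}
c_k=\sum_{i=0}^{e}\sum_{j=0}^{d}K_{i,j}\,a_{k-i}\,b_{k-d+j}\qquad(k\in\Z).
\end{equation*}
\end{lemma}

\begin{proof}
Expanding $(1-x)^{-d-1}$ shows that $a$ is characterized by $p(t)=\sum_{r=0}^d a_r\binom{t+d-r}{d}$, and likewise for $b$ and $c$.
For $0\le m\le N$, three uses of Vandermonde's convolution give the following identity of polynomials in $n$:
\begin{align*}
\sum_{i=0}^e\binom mi\binom{N-m}{e-i}\binom{n+N-i}{N}
&=\sum_{h=0}^e\binom{n+d}{N-h}\sum_{i=0}^e\binom mi\binom{N-m}{e-i}\binom{e-i}{h}\\
&=\sum_{h=0}^e\binom{n+d}{N-h}\binom{N-h}{e-h}\binom{N-m}{h}\\
&=\binom{n+d}{d}\sum_{h=0}^e\binom{n}{e-h}\binom{N-m}{h}\\
&=\binom{n+d}{d}\binom{n+N-m}{e}.
\end{align*}
For $0\le r\le d$ and $0\le s\le e$, the choice $n=t-r$, $m=d+s-r$ turns this into
\begin{equation*}
\binom{t+d-r}{d}\binom{t+e-s}{e}=\sum_{i+j=d+s-r}K_{i,j}\binom{t+N-(r+i)}{N},
\end{equation*}
where $0\le i\le e$ and $0\le j\le d$.
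Multiply by $a_rb_s$, sum over $r$ and $s$, and set $k=r+i$.
\end{proof}

For nonnegative sequences $f$ and $f'$, write $f\preceq f'$ if $f_if'_j\ge f_jf'_i$ for all $i<j$.
On an interval where $f$ is positive, this says that $f'/f$ is nondecreasing.
The relation persists when both sequences are multiplied termwise by the same nonnegative sequence, and in particular when both are restricted to an interval.
Let $\ip fg=\sum_jf_jg_j$.
We use Chebyshev's sum inequality in the following form, which is the $2\times2$ case of the composition formula of total positivity~\cite{Kar68}.

\begin{lemma}\label{lem:cheb}
Suppose that $f\preceq f'$ and $g'\preceq g$, and that one of these two pairs consists of finitely supported sequences. Then
$\ip fg\ip{f'}{g'}\le\ip{f'}{g}\ip{f}{g'}$.
\end{lemma}

\begin{proof}
The right side minus the left side equals $\sum_{i<j}(f_if'_j-f_jf'_i)(g'_ig_j-g'_jg_i)\ge0$.
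\end{proof}

Shifting, reversing, or restricting to an interval preserves the LC-NIZ property. Moreover, every LC-NIZ sequence $f$ satisfies
\begin{equation}\label{eq:shift}
(f_{j})_j\preceq(f_{j-1})_j,\qquad\text{or equivalently,}\qquad (f_{j+1})_j\preceq(f_j)_j.
\end{equation}
Indeed, if $i<j$ and $f_{i-1}f_j>0$, then $f$ is positive on $[i-1,j]$, so $f_i/f_{i-1}\ge f_j/f_{j-1}$.

\begin{corollary}\label{cor:three}
Let $f,g,h$ be LC-NIZ, with at least one of them finitely supported. Then
\begin{equation}\label{eq:three}
\Bigl(\sum_j f_jg_jh_j\Bigr)\Bigl(\sum_j f_{j-1}g_{j+1}h_j\Bigr)
\le\Bigl(\sum_j f_{j-1}g_jh_j\Bigr)\Bigl(\sum_j f_jg_{j+1}h_j\Bigr).
\end{equation}
In particular, if $f$ is finitely supported, then $v_s=\sum_jf_jg_{j+s}$ satisfies $v_{s-1}v_{s+1}\le v_s^2$ for all $s$.
\end{corollary}

\begin{proof}
By~\eqref{eq:shift}, Lemma~\ref{lem:cheb} applies to $(f_jh_j)_j\preceq(f_{j-1}h_j)_j$ and $(g_{j+1})_j\preceq(g_j)_j$.
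For the last assertion, take $h_j=1$ and replace $g_j$ by $g_{j+s-1}$.
\end{proof}

The last assertion is the familiar log-concavity of convolutions~\cite{Hog74}.
Finally, for $0\le i<e$ the ratio
\begin{equation}\label{eq:ratio}
\frac{K_{i+1,j}}{K_{i,j}}=\frac{1+j/(i+1)}{1+(d-j)/(e-i)}
\end{equation}
is nonincreasing in $i$ and increasing in $j$.
Hence each column of $K$ is LC-NIZ, and the rows $K_0,\dots,K_e$ satisfy $K_i\preceq K_{i'}$ for $i<i'$.

\section{Six sums arising from Pascal's rule}\label{sec:kernel}
We now show that $K$ preserves the LC-NIZ property. The statement is equivalent to~\cite[Corollary~3.6]{LM26}.

\begin{proposition}\label{prop:kernel}
If $w=(w_0,\dots,w_d)$ is LC-NIZ, then so is $u=Kw$.
\end{proposition}

\begin{proof}
If $w$ has at most one positive entry, then $u$ is a nonnegative multiple of a column of $K$ and we are done.
Assume that $w$ has at least two positive entries.
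Then $u_0,\dots,u_e>0$, so it suffices to prove $u_i^2\ge u_{i-1}u_{i+1}$ for a fixed $i$ with $1\le i\le e-1$.

For $m\ge0$, let $P_m(j)=\binom{m+j}{m}$ if $j\ge0$ and $P_m(j)=0$ if $j<0$, so that $K_{i,j}=P_i(j)P_{e-i}(d-j)$.
Each $P_m$ is LC-NIZ, since $P_m(j+1)/P_m(j)=1+m/(j+1)$ for $j\ge0$.
Define
\begin{equation*}
\alpha_j=P_{i+1}(j),\qquad \beta_j=P_{e-i+1}(d-j),\qquad
S_{mn}=\sum_j\alpha_{j-m}\,\beta_{j+n}\,w_j\quad(m,n\ge0,\ m+n\le2).
\end{equation*}
By our assumption on $w$, the sums $S_{00}$, $S_{10}$ and $S_{01}$ are positive.
Pascal's rule $P_{m-1}(j)=P_m(j)-P_m(j-1)$, valid for $m\ge1$ and all $j\in\Z$, gives
\begin{equation}\label{eq:pascal}
\begin{alignedat}{2}
u_{i-1}&=\sum_j(\alpha_j-2\alpha_{j-1}+\alpha_{j-2})\,\beta_j\,w_j&&=S_{00}-2S_{10}+S_{20},\\
u_{i}&=\sum_j(\alpha_j-\alpha_{j-1})(\beta_j-\beta_{j+1})\,w_j&&=S_{00}-S_{10}-S_{01}+S_{11},\\
u_{i+1}&=\sum_j\alpha_j\,(\beta_j-2\beta_{j+1}+\beta_{j+2})\,w_j&&=S_{00}-2S_{01}+S_{02}.
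\end{alignedat}
\end{equation}

Next apply~\eqref{eq:three} three times, letting each of $w$, $\beta$, $\alpha$ in turn play the role of $h$.
After shifting summation indices, we get
\begin{alignat}{2}
S_{00}S_{11}&\le S_{10}S_{01}&\qquad&\text{from }(f_j,g_j,h_j)=(\alpha_j,\beta_j,w_j),\label{eq:R1}\\
S_{01}S_{20}&\le S_{11}S_{10}&&\text{from }(f_j,g_j,h_j)=(\alpha_j,w_j,\beta_{j+1}),\label{eq:R2}\\
S_{10}S_{02}&\le S_{01}S_{11}&&\text{from }(f_j,g_j,h_j)=(w_j,\beta_j,\alpha_{j-1}).\label{eq:R3}
\end{alignat}

For $x,y\in\R$, put $L=S_{10}x+S_{01}y$.
Using~\eqref{eq:R2} and~\eqref{eq:R3} on the coefficients of $x^2$ and $y^2$, and then~\eqref{eq:R1}, we find
\begin{equation*}
S_{20}x^2+2S_{11}xy+S_{02}y^2\le\frac{S_{11}}{S_{10}S_{01}}\,L^2\le\frac{L^2}{S_{00}}.
\end{equation*}
Together with~\eqref{eq:pascal}, this yields
\begin{align*}
u_{i-1}x^2+2u_ixy+u_{i+1}y^2
&=S_{00}(x+y)^2-2(x+y)L+S_{20}x^2+2S_{11}xy+S_{02}y^2\\
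&\le S_{00}\bigl(x+y-L/S_{00}\bigr)^2.
\end{align*}
The linear form $x+y-L/S_{00}$ vanishes at some $(x,y)\ne(0,0)$, so the quadratic form on the left is not positive definite.
As $u_{i-1}>0$, this means that $u_i^2\ge u_{i-1}u_{i+1}$.
\end{proof}

\begin{remark}
Relations \eqref{eq:R1}--\eqref{eq:R3} are the rhombus inequalities of a hive of side two, written multiplicatively; see~\cite{Bra10}.
Such inequalities force the associated ternary quadratic form to have at most one positive eigenvalue. This is a small case of a theorem of Br\"and\'en and Huh~\cite[Theorem~3.14]{BH20}, and completing the square verifies it by hand.
The point of~\eqref{eq:pascal} is that $u_{i-1}x^2+2u_ixy+u_{i+1}y^2$ is the restriction of that form to a plane.
For other binomial transforms that preserve log-concavity, treated by different methods, see~\cite{WY07} and~\cite[Proposition~3.5]{KL19}.
\end{remark}

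\section{Proof of the main theorem}\label{sec:proof}
Following Liu and Mao~\cite[Section~4]{LM26}, we let the two occurrences of $k$ in the sum of Lemma~\ref{lem:coeff} vary independently, and compare the diagonal of the resulting array with its rows and columns.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation of Lemma~\ref{lem:coeff}. For $r,s\in\Z$, put
\begin{equation*}
A^{r}=(a_{r-i})_{i=0}^e,\qquad B^{s}=(b_{s-d+j})_{j=0}^d,\qquad C_{r,s}=\ip{A^r}{KB^s}.
\end{equation*}
The vectors $A^r$ and $B^s$ are LC-NIZ, and $c_k=C_{k,k}$.
Since $K$ has positive entries, $c_k>0$ exactly when $A^k\neq0$ and $B^k\ne0$.
Thus $\supp(c)$ is the intersection of the intervals $\supp(a)+\{0,\dots,e\}$ and $\supp(b)+\{0,\dots,d\}$, and is itself an interval.
It remains to show that $c_{k-1}c_{k+1}\le c_k^2$ when $c_k>0$.

By Proposition~\ref{prop:kernel}, used also with $d$ and $e$ interchanged, $KB^k$ and $K^\transpose A^k$ are LC-NIZ.
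Since $C_{r,k}=\sum_i(KB^k)_i\,a_{r-i}$ and $C_{k,s}=\sum_j(K^\transpose A^k)_j\,b_{s-d+j}$, the last assertion of Corollary~\ref{cor:three} gives
\begin{equation}\label{eq:lines}
C_{k-1,k}\,C_{k+1,k}\le c_k^2,\qquad C_{k,k-1}\,C_{k,k+1}\le c_k^2.
\end{equation}

By~\eqref{eq:shift}, we have $A^r\preceq A^{r+1}$ and $B^{r+1}\preceq B^r$ for every $r$.
For $i<i'$, Lemma~\ref{lem:cheb} applied to $K_i\preceq K_{i'}$ and $B^{r+1}\preceq B^r$ reads
$(KB^r)_i(KB^{r+1})_{i'}\le(KB^r)_{i'}(KB^{r+1})_i$.
In other words, $KB^{r+1}\preceq KB^r$.
Applying the lemma to this pair and to $A^r\preceq A^{r+1}$, we obtain
\begin{equation}\label{eq:cross}
c_r\,c_{r+1}\le C_{r+1,r}\,C_{r,r+1}.
\end{equation}
Multiply the cases $r=k-1$ and $r=k$ of~\eqref{eq:cross} and use~\eqref{eq:lines}:
\begin{equation*}
c_{k-1}\,c_k^2\,c_{k+1}\le(C_{k-1,k}\,C_{k+1,k})(C_{k,k-1}\,C_{k,k+1})\le c_k^4.
\end{equation*}
Dividing by $c_k^2$ gives the required inequality.
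\end{proof}

\section{Applications}\label{sec:app}
The Ehrhart polynomial $L_P$ of a lattice polytope $P$ counts the lattice points in the dilates $nP$. It has degree $\dim P$, and the $h^*$-polynomial of $P$ is $h_P^*=\W(L_P)$; see~\cite{BR15}.
As Liu and Mao observed, Theorem~\ref{thm:main} therefore settles a question of Ferroni and Higashitani~\cite{FH24}.

\begin{corollary}[{\cite[Corollary~5.1]{LM26}}]
A Cartesian product of finitely many lattice polytopes with LC-NIZ $h^*$-polynomials has an LC-NIZ $h^*$-polynomial.
\end{corollary}

\begin{proof}
Since $L_{P\times Q}=L_PL_Q$, this follows from Theorem~\ref{thm:main} by induction on the number of factors.
\end{proof}

\end{document}
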